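\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{^{\intercal}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\title{Identification of index models without special regressors:\\ An order condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the utilities in a multinomial choice model are nonparametrically identified without special regressors, alternative-specific regressors, functional form or large support. Suppose that there are $J+1$ alternatives, that covariates move the utility vector in $d$ dimensions, and that a control with $K$ values shifts the unknown error distribution. Utilities are generically identified up to location and scale if $K(d-1)>J$, and this bound is sharp. Thus two continuous covariates suffice for any number of alternatives, given enough values of the control. Under a verifiable rank condition, a convex program recovers the utilities at the rate at which choice probabilities are estimated. The results extend to perturbed utility and competing risk models.

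\medskip\noindent\textbf{Keywords:} Nonparametric identification, Discrete choice, Competing risks, Index model, Slutsky symmetry.
\end{abstract}

\section{Introduction}

This paper asks when the index can be recovered in the model
\begin{equation}\label{eq:model}
\Pi(x,z)=\Lambda_z(a(x)),\qquad \Lambda_z=\nabla G_z .
\end{equation}
Here $x$ ranges over a set $\X$ of covariate values, $z\in\{1,\dots,K\}$ is the value of a control, and $\Pi$ is observed. The index $a:\X\to\R^J$ and the convex functions $G_z:\R^J\to\R$ are all unknown. The leading case is the additive random utility model (ARUM) with $J+1$ alternatives, where $\Pi$ collects choice probabilities, $a$ collects systematic utilities, and $z$ shifts the error distribution.

Fosgerau and Kristensen (2020), henceforth FK, identify index models without large support. They require the index to contain an additive \emph{known} function of special regressors, which must vary over an open subset of $\R^J$. We dispense with the known function, with additivity, and with $J$-dimensional variation. Every covariate may enter every utility in an unknown way. The target is nevertheless cardinal utility:

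\begin{definition}\label{def:id}
The structure $(a,\Lambda)$ is \emph{identified} if every structure $(\tilde a,\tilde\Lambda)$ that generates the same $\Pi$ has $\tilde a=\lambda a+c$ for some scalar $\lambda>0$ and some $c\in\R^J$.
\end{definition}

Let $d$ be the dimension of the range of $a$. The paper makes three contributions.

First, we show that identification is governed by the order condition
\begin{equation}\label{eq:order}
K(d-1)>J .
\end{equation}
If it holds, almost every smooth model is identified, however small the range of $a$. If $K(d-1)<J$, no smooth model is identified, however large that range. If $K(d-1)=J$, almost every analytic model fails to be identified on small ranges. This is Theorem~\ref{th:order}. It implies that one continuous covariate is never enough, while two are enough for any number of alternatives once $K\ge J+1$. With $d=J$, the number of control values needed is three for three alternatives and two for four or more.

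Second, the control need not do anything elaborate. It suffices that it shifts the intercepts or the scale of utility by unknown amounts. As a result, the function that FK take as known is generically identified from the data (Corollary~\ref{cor:shift}).

Third, we give a rank condition on observables under which the problem is well posed. A convex program turns any estimator of $\Pi$ into an estimator of $a$ with the same $L^2$ rate (Theorem~\ref{th:rank}). FK expected that avoiding thin sets would avoid the slow rates described by Khan and Tamer (2010). In our setting, ignorance of the error distribution costs nothing in the rate.

The proof starts from Slutsky symmetry. For each $z$, a rival index must make a certain vector field a gradient. This gives $Kd$ linear differential equations in $J+K$ unknown functions, namely the index and $K$ potentials, and (\ref{eq:order}) says that equations outnumber unknowns. Counting alone proves nothing, because the coefficients are special: the system always has the true index as a solution, and a rival can make many of the equations redundant. The main step shows that a rival that does so must satisfy other equations, which more than make up the loss. A dimension count on Taylor coefficients then excludes all rivals locally. As in FK, connectedness of the range of the index makes the conclusion global.

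Nonparametric results for multinomial choice have relied on regressors tied to particular alternatives; see Matzkin (1993), Lewbel (2000) and FK, and Kristensen and Zhu (2026) for a recent treatment of exclusion restrictions in injective index models. Closest to us are Allen and Rehbeck (2019), from whom we take the idea of identifying utility indices through Slutsky symmetry. They need a continuous regressor specific to each good. Berry and Haile (2024) need no such exclusion, but their main result uses an additive index and at least $J$ continuous consumer attributes, and it recovers the index up to an invertible affine map. We know of no earlier result that identifies unrestricted utilities, or of an analogue of (\ref{eq:order}). Our assumptions do not nest those of FK or of Berry and Haile: neither paper requires $\Lambda_z$ to be a gradient, and FK do not require it to be differentiable.

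Related ideas appear elsewhere. Abaluck and Adams-Prassl (2021) identify consideration from failures of symmetry, Heckman, Matzkin and Nesheim (2010) identify hedonic models from multiple markets, and Chiappori and Ekeland (1999) treat demand restrictions as differential systems. For $K=2$ and $d=J$, our equations are equivalent to those for an entropy of a system of conservation laws (Friedrichs and Lax, 1971). It is classical in that field that entropies abound for two equations and are overdetermined for more. Jenssen and Kogan (2012) classify the possibilities for three.

Section~\ref{sec:ex} describes two examples, Section~\ref{sec:frame} states the assumptions, and Section~\ref{sec:main} proves the theorems. Section~\ref{sec:app} returns to the examples, and Section~\ref{sec:concl} lists what remains open.

\section{Two motivating examples}\label{sec:ex}

\subsection{Discrete choice models}

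\subsubsection{Additive random utility}

An agent chooses the largest of $U_0=0$ and
\[
U_j=a_j(X)+\varepsilon_j,\qquad j=1,\dots,J,
\]
where $\varepsilon$ is independent of $X$ given $Z$ and has distribution $F_z$ when $Z=z$. Call $F_z$ \emph{regular} if it has a positive continuous density and the choice probabilities $\Lambda_z(v)$ are $C^1$ in the utility vector $v$. By the Williams--Daly--Zachary theorem (McFadden, 1981), $\Lambda_z$ is the gradient of the surplus
\[
G_z(v)=E\big[\max\{0,\max_j(v_j+\varepsilon_j)\}-\max\{0,\max_j\varepsilon_j\}\,\big|\,Z=z\big].
\]
The Hessian has nonpositive off-diagonal entries. Its row sums are positive, being the partial derivatives of $1-F_z(-v)$. It is therefore positive definite.

For instance, let $X$ be a household's location, the alternatives be stores, and $Z$ be a demographic group. Location affects the appeal of every store in an unknown way, and groups differ arbitrarily in their distributions of tastes. Here $d=2$ however many stores there are. As Berry and Haile (2024) point out, distances to stores lie on a two-dimensional surface, so they cannot supply $J$-dimensional variation. Alternatively, $x$ may just label a market, $a(x)$ be its vector of mean utilities, and $\Pi(x,z)$ be the market shares within group $z$.

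\subsubsection{Perturbed utility}

Let $\Lambda_z(v)$ maximize $v\T q+\Omega_z(q)$ over $\{q\in\R^J_+:\sum_jq_j\le1\}$, as in Hofbauer and Sandholm (2002). Suppose $\Omega_z$ is continuous, is $C^2$ in the interior with negative definite Hessian, and has a gradient whose norm diverges at the boundary. Then $\Lambda_z=(-\nabla\Omega_z)^{-1}$ is again a $C^1$ gradient with positive definite Jacobian.

\subsection{Accelerated failure time models for competing risks}

There are $J+1$ latent failure times, with $\ln T_j=\tau_j(X)-\varepsilon_j$ for $j=0,\dots,J$. The errors are integrable and independent of $X$ given $Z$, and $(\varepsilon_j-\varepsilon_0)_{j\ge1}$ has a regular distribution given each $z$. We observe $Y=\min_jT_j$ and the cause of failure. The cause is the outcome of an ARUM with $a_j=\tau_0-\tau_j$, so its probabilities satisfy (\ref{eq:model}).

\section{General framework}\label{sec:frame}

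We observe $\Pi$ on $\X\times\{1,\dots,K\}$, where $\X$ is an arbitrary set. A \emph{structure} consists of any function $a:\X\to\R^J$ and a \emph{link} $\Lambda=(\Lambda_1,\dots,\Lambda_K)$ satisfying the following condition.

\begin{assumption}\label{as:link}
Each $\Lambda_z:\R^J\to\R^J$ is $C^1$, and its Jacobian $H_z$ is everywhere symmetric and positive definite.
\end{assumption}

Thus $\Lambda_z=\nabla G_z$ for a strictly convex $G_z$, and $\Lambda_z$ is a $C^1$ diffeomorphism onto an open set. Nothing else is required of rival structures. The next assumption concerns only the true index, and only through its range. ``Smooth'' means $C^\infty$.

\begin{assumption}\label{as:range}
$\A=a(\X)$ is a connected smooth embedded submanifold of $\R^J$ of dimension $d\ge1$.
\end{assumption}

For $d=J$ this says that $\A$ is open and connected, as in FK. Both assumptions are maintained throughout. A \emph{patch} is a nonempty, connected, relatively open subset $\A'\subseteq\A$. The structure is \emph{identified on $\A'$} if it is identified when $\X$ is replaced by $a^{-1}(\A')$. Once location and scale are fixed, identification gives $\Lambda_z$ on $\A$. Integration along paths then gives all surplus differences $G_z(a(x))-G_z(a(x'))$.

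By a \emph{chart} we mean a parametrization $\alpha:U\to\A$, with $U\subseteq\R^d$ open, that extends to smooth coordinates $(u,y)\in U\times(-1,1)^{J-d}$ on an open subset of $\R^J$ in which $\A$ is $\{y=0\}$. Countably many charts cover $\A$. In a chart, write
\[
A=D\alpha,\qquad q_z=\Lambda_z\circ\alpha,\qquad Q_z=Dq_z=H_zA .
\]
For a $J\times d$ matrix $B$, let $E_z(B)=Q_z\T B-B\T Q_z$ and $E=(E_1,\dots,E_K)$. We shall study the linear system
\begin{equation}\label{eq:sym}
E(Db)=0
\end{equation}
in an unknown $b:U\to\R^J$. Every $b=\lambda\alpha+c$ solves it. The simplest way to exclude other solutions is the following condition, which is used only where stated.

\begin{assumption}[Rank condition at $u$]\label{as:rank}
At $u$, the solutions $B$ of $E(B)=0$ form a one-dimensional space.
\end{assumption}

This depends only on the tangent space to the observed set $\{(\Pi(x,1),\dots,\Pi(x,K)):x\in\X\}$, so it is verifiable. It can demand more control values than (\ref{eq:order}). For $d=2$ it requires $K\ge2J-1$.

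The order condition cannot ensure identification for every link. If $K=2$, $d=J$ and $\Lambda_1$ is the identity, then $b=q_2$ solves (\ref{eq:sym}) whatever $\Lambda_2$ is. We therefore need a notion of genericity, and we use an explicit form of prevalence (Anderson and Zame, 2001). Let $G^\circ(v)=\ln(1+\sum_je^{v_j})$ be the logit surplus and let $\mathcal C=\{0,1,\dots,K(Jd+2)\}^J$. For positive weights $\theta=(\theta_{zc})$ with $\sum_c\theta_{zc}<1$ for each $z$, put
\begin{equation}\label{eq:mix}
G^\theta_z=\Big(1-\sum_{c\in\mathcal C}\theta_{zc}\Big)G_z+\sum_{c\in\mathcal C}\theta_{zc}\,G^\circ(\cdot+c),\qquad \Lambda_z^\theta=\nabla G_z^\theta .
\end{equation}

\begin{definition}\label{def:ae}
A property holds for \emph{almost every} smooth (analytic) link if, for every smooth (real analytic) link $\Lambda$, it holds for $\Lambda^\theta$ for Lebesgue almost every $\theta$.
\end{definition}

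In words, take any population and add an arbitrarily small fraction of logit consumers of finitely many fixed types. The property must hold for almost all proportions of these types. This operation preserves the class of regular ARUMs.

\section{Main result}\label{sec:main}

We first reduce identification to a statement about (\ref{eq:sym}).

\begin{lemma}\label{lem:reduce}
Let $d\ge2$. Suppose $\A$ is covered by charts in which every $C^1$ solution of (\ref{eq:sym}) has $Db(u)\in\R A(u)$ for a dense set of $u$. Then the structure is identified.
\end{lemma}

\begin{proof}
Let $(\tilde a,\tilde\Lambda)$ generate $\Pi$. Then $\tilde a=\tilde\Lambda_1^{-1}\circ\Lambda_1\circ a$. In a chart, $b=\tilde\Lambda_1^{-1}\circ q_1$ is $C^1$ and $\tilde\Lambda_z\circ b=q_z$ for all $z$. Hence $Q_z=\tilde H_zDb$, so $Db\T Q_z$ is symmetric and $b$ solves (\ref{eq:sym}). By continuity $Db=\lambda A$ everywhere, for a continuous function $\lambda$.

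Equality of mixed partials gives $\partial_i\lambda\,\partial_k\alpha=\partial_k\lambda\,\partial_i\alpha$ in the sense of distributions. The columns of $A$ are independent and $d\ge2$, so $\nabla\lambda=0$. Thus $b=\lambda\alpha+c$ locally. The pair $(\lambda,c)$ is locally constant on the connected set $\A$, hence constant. Finally, $A\T H_zA=\lambda A\T\tilde H_zA$ gives $\lambda>0$.
\end{proof}

The next three lemmas assume (\ref{eq:order}), which implies $d\ge2$ and $K\ge2$. To measure how far a matrix $B$ is from being a multiple of $A$, define for $\xi\in\R^d\setminus\{0\}$
\[
W_\xi=A\xi^\perp+B\xi^\perp\subseteq\R^J,\qquad \rho(A,B)=\max_\xi\dim W_\xi .
\]
We have $\rho(A,B)\ge d$ if and only if $B\notin\R A$. Indeed, if $B\xi^\perp\subseteq A\xi^\perp$ for all $\xi$, intersecting over $\xi\perp t$ gives $Bt\in\R At$ for all $t$, and so $B\in\R A$. The converse is clear.

View the minors of order $\rho+1$ of $[AV,BV]$ as polynomials in a $d\times(d-1)$ matrix $V$, and let $R_\rho(A,B)$ be the vector of all their coefficients. It is empty if there are no such minors. Then $R_\rho(A,B)=0$ if and only if $\rho(A,B)\le\rho$. These are the additional equations that a degenerate rival satisfies.

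Given $(A,Q_1,\dots,Q_K,B)$ and $\rho=\rho(A,B)$, let $\sigma_\xi(p_1,\dots,p_K,w)$ be the derivative of $(E,R_\rho)$ in the direction
\[
\dot A=0,\qquad\dot Q_z=p_z\xi\T,\qquad \dot B=w\xi\T,\qquad\text{where } p_z\perp A\xi^\perp,\ w\in\R^J .
\]
The following lemma is the core of the argument. It says that there are always more than $J$ independent equations.

\begin{lemma}\label{lem:symbol}
Assume (\ref{eq:order}). Let $Q_z=H_zA$ with $H_z$ symmetric positive definite, put $S_z=A\T H_zA$, and suppose $S_1^{-1}S_2$ has $d$ distinct eigenvalues. If $B\notin\R A$, then $\rank\sigma_\xi\ge J+1$ for some $\xi$.
\end{lemma}

\begin{proof}
Put $N_\xi=\{t\in\xi^\perp:Bt\in A\xi^\perp\}$, so that $\dim W_\xi=2(d-1)-\dim N_\xi$. On the nonempty open set $\Xi$ where $\dim W_\xi=\rho$, the space $N_\xi$ varies continuously and has dimension $k=2(d-1)-\rho$.

The $E_z$-component of $\sigma_\xi$ is $\xi r_z\T-r_z\xi\T$, with $r_z=B\T p_z-Q_z\T w$. It vanishes exactly when the functional $\bar r_z:t\mapsto r_z\T t$ on $\xi^\perp$ does. As $p_z$ varies with $w=0$, $\bar r_z$ ranges over all functionals on $\xi^\perp$ that vanish on $N_\xi$. If $k=0$, this gives $\rank\sigma_\xi\ge K(d-1)\ge J+1$ for $\xi\in\Xi$.

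Now let $k\ge1$. For $\zeta,\xi\in\Xi$ define
\[
\Gamma_{\zeta,\xi}:W_\zeta\to N_\xi^*\times N_\xi^*,\qquad w\mapsto\big(t\mapsto w\T Q_1t,\ \ t\mapsto w\T Q_2t\big).
\]
We claim that $\rank\Gamma_{\zeta,\zeta}\ge k+1$ for almost every $\zeta\in\Xi$. The first component alone has rank $k$, since $AN_\zeta\subseteq W_\zeta$ and $S_1$ is positive definite. If the total rank is $k$, there is a linear map $L$ on $N_\zeta$ with $w\T Q_2t=w\T Q_1Lt$ for all $w\in W_\zeta$ and $t\in N_\zeta$. Taking $w\in AN_\zeta$ shows that $L$ is self-adjoint with respect to $S_1$. So it has a real eigenvalue $\nu$, with an eigenvector $t\in N_\zeta$, and
\[
(H_2-\nu H_1)At\perp W_\zeta .
\]
Since $A\zeta^\perp\subseteq W_\zeta$, it follows that $(S_2-\nu S_1)t=c\,\zeta$ for a scalar $c$.

If $c=0$, then $\zeta$ is orthogonal to an eigenvector of $S_1^{-1}S_2$, and so lies in one of $d$ hyperplanes. If $c\ne0$, then $\im A\not\subseteq W_\zeta$. As $\dim W_\zeta\ge d$, this implies $W_\zeta\not\subseteq\im A$. Hence $T=\{s:Bs\in\im A\}$ is a proper subspace of $\R^d$. It contains $t$ and does not depend on $\zeta$. Rescaling $t$ so that $c=1$ and using $\zeta\T t=0$, we get
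\[
\zeta=S_2t-\frac{t\T S_2t}{t\T S_1t}\,S_1t .
\]
So $\zeta$ lies in the image of $T\setminus\{0\}$ under a smooth map, which is a null set. This proves the claim.

Fix $\zeta$ as in the claim. Choose $\xi\in\Xi$ not orthogonal to $N_\zeta$ and so close to $\zeta$ that $\rank\Gamma_{\zeta,\xi}\ge k+1$. At a matrix $M$ of rank $\rho$, the derivatives of all minors of order $\rho+1$ in the direction $\dot M$ vanish only if $\dot M(\ker M)\subseteq\im M$. Apply this to $M=[AV,BV]$ and $\dot M=[0,w\xi\T V]$, where the columns of $V$ span $\zeta^\perp$. As $(s,s')$ ranges over $\ker M$, the vector $Vs'$ ranges over $N_\zeta$. Hence the $R_\rho$-component of $\sigma_\xi$ vanishes only if $w\in W_\zeta$.

The rank of $\sigma_\xi$ is therefore at least that of $(p,w)\mapsto(w\bmod W_\zeta,\bar r_1,\dots,\bar r_K)$. The first component has rank $J-\rho$. On its kernel, the $p_z$ generate all $K$-tuples of functionals vanishing on $N_\xi$, a space of dimension $K(d-1-k)$. Modulo this space, $w\in W_\zeta$ contributes at least $\rank\Gamma_{\zeta,\xi}$. Thus
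\[
\rank\sigma_\xi\ge(J-\rho)+2(d-1-k)+(k+1)=J+1.\qedhere
\]
\end{proof}

We next count Taylor coefficients. Put $m=Jd$. The \emph{jet} of a function at a point is the vector of its partial derivatives of orders $1,\dots,m+2$ there. A function \emph{vanishes to order $n$} at a point if its Taylor polynomial of degree $n$ there is zero.

\begin{lemma}\label{lem:jets}
Assume (\ref{eq:order}), and fix a chart and a point $u_0\in U$. There is a Lebesgue null set $\mathcal N(u_0)$ with the following property. If $\Lambda$ is smooth and the jet of $(G_1,\dots,G_K)$ at $\alpha(u_0)$ is not in $\mathcal N(u_0)$, then there is no smooth $b$ with $\rho:=\rho(A(u_0),Db(u_0))\ge d$ for which $E(Db)$ and $R_\rho(A,Db)$ both vanish to order $m$ at $u_0$.
\end{lemma}

\begin{proof}
Take $u_0=0$. Let $\mathcal G$ be the space of jets of $(G_1,\dots,G_K)$ at $\alpha(0)$, and $\mathcal B$ the space of polynomial maps $\R^d\to\R^J$ of degree at most $m+1$. For each $\rho$, the Taylor polynomial of degree $m$ of $(E(Db),R_\rho(A,Db))$ defines a polynomial map $\Phi_\rho$ on $\mathcal G\times\mathcal B$. By the implicit function theorem, the zeros of $\Phi_\rho$ at which $\rank D\Phi_\rho>\dim\mathcal B$ lie in countably many manifolds of dimension less than $\dim\mathcal G$. Their projection to $\mathcal G$ is null.

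Let $\mathcal N(0)$ be the union of these projections over $d\le\rho\le2d-2$, together with the set where the discriminant of $\nu\mapsto\det(S_2-\nu S_1)$ vanishes. That set is null, as the discriminant is a nonzero polynomial in $(H_1,H_2)$. It remains to show that $\rank D\Phi_\rho>\dim\mathcal B$ whenever Lemma~\ref{lem:symbol} applies to $B=Db(0)$ with $\rho=\rho(A(0),B)$.

Take $\xi$ from Lemma~\ref{lem:symbol}, and use linear coordinates on $U$ with $u_1=\xi\T u$. Call one monomial \emph{later} than another if it has higher degree, or the same degree and a higher power of $u_1$. Fix $(p,w)$ in the domain of $\sigma_\xi$ and a multi-index $\gamma$ with $|\gamma|\le m$. Regard $u$ and $y$ as functions on $\R^J$ near $\alpha(0)$. Since $p_z\perp A\xi^\perp$, we can write $p_z=c_z\nabla u_1+\nabla(n_z\T y)$ at $\alpha(0)$. Consider the variations
\[
\dot b=f(u)\,w,\qquad \dot G_z=f(u)\Big(\frac{c_zu_1}{\gamma_1+2}+n_z\T y\Big),\qquad\text{where } f(u)=\frac{u_1u^\gamma}{\gamma_1+1}.
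\]
Then $\nabla\dot G_z\circ\alpha=f(u)p_z$ up to terms later than $u_1u^\gamma$. Hence $\dot Q_z=u^\gamma p_z\xi\T$ and $D\dot b=u^\gamma w\xi\T$ up to terms later than $u^\gamma$. The resulting variation of $\Phi_\rho$ is
\[
u^\gamma\,\sigma_\xi(p,w)+\text{terms later than }u^\gamma .
\]
Let $\gamma$ vary, and let $\sigma_\xi(p,w)$ run through a basis of $\im\sigma_\xi$. These variations are linearly independent, as one sees from the earliest terms in a linear combination. Therefore
\[
\rank D\Phi_\rho\ge(J+1)\binom{m+d}{d}>J\,\frac{m+1+d}{m+1}\binom{m+d}{d}=\dim\mathcal B,
\]
where the strict inequality holds because $m+1>Jd$.
\end{proof}

Call $u_0$ \emph{good} for a smooth link if its jet at $\alpha(u_0)$ lies outside $\mathcal N(u_0)$. A rival is only $C^1$ and need not have a Taylor expansion. Linearity of (\ref{eq:sym}) overcomes this.

\begin{lemma}\label{lem:C1}
Assume (\ref{eq:order}). If $\Lambda$ is smooth and good points are dense in $U$, then every $C^1$ solution of (\ref{eq:sym}) on an open subset of $U$ has $Db\in\R A$ on a dense subset of its domain.
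\end{lemma}

\begin{proof}
Write the derivatives of $E(Db)$ of orders $0,\dots,n$ as $M_n(u)\,j^{n+1}b(u)$, where $j^{n+1}b$ lists the derivatives of $b$ of orders $1,\dots,n+1$ and $M_n$ is a smooth matrix. Let $\pi$ extract $Db$ from this list, and put $\mathcal S_n(u)=\pi(\ker M_n(u))$. These spaces contain $A(u)$ and decrease with $n$. Call a nonempty open set \emph{$n$-regular} if the ranks of $M_n$ and of $M_n$ stacked with $\pi$ are constant on it. Every nonempty open set contains an $n$-regular one, and on such a set $\mathcal S_n$ has constant dimension and varies smoothly.

Let $O_0$ be any nonempty open subset of the domain of the solution. Among pairs $(n,O)$ with $O\subseteq O_0$ and $O$ $n$-regular, choose one that minimizes $\dim\mathcal S_n$. Let $P(u)$ be the orthogonal projection onto $\mathcal S_n(u)^\perp$. Since $P\pi$ vanishes on $\ker M_n$, every smooth $b$ satisfies
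\begin{equation}\label{eq:identity}
P\,Db=P\pi M_n^{+}\,\big(\partial^\gamma E(Db)\big)_{|\gamma|\le n}\qquad\text{on }O,
\end{equation}
where the Moore--Penrose inverse $M_n^+$ is smooth on $O$. This is an identity between linear differential operators with smooth coefficients, so it also holds for distributions. Hence every $C^1$ solution has $Db\in\mathcal S_n$ on $O$. It suffices to show that $\mathcal S_n=\R A$ on $O$.

Suppose not. Let $\rho\ge d$ be the maximum of $\rho(A(u),B)$ over $u\in O$ and $B\in\mathcal S_n(u)$. The set of $u$ at which the maximum is attained is open. Inside it choose an $(n+m)$-regular set, and in that set a good point $u_0$. By minimality, $\mathcal S_{n+m}(u_0)=\mathcal S_n(u_0)$. So there is a polynomial $b$ with $\rho(A(u_0),Db(u_0))=\rho$ such that $E(Db)$ vanishes to order $n+m$ at $u_0$.

By (\ref{eq:identity}), $P\,Db$ vanishes to order $m$ at $u_0$. Also $R_\rho(A,Db-P\,Db)=0$ on $O$, because $Db-P\,Db\in\mathcal S_n$. Hence $R_\rho(A,Db)$ vanishes to order $m$ at $u_0$, contradicting Lemma~\ref{lem:jets}.
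\end{proof}

The mixtures (\ref{eq:mix}) are rich enough to avoid any null set of jets.

\begin{lemma}\label{lem:mix}
Let $G_z$ be smooth and let $v_1,\dots,v_r\in\R^J$ be distinct, with $r\le K$. The affine map from $(\theta_{zc})_c\in\R^{\mathcal C}$ to the jets of $G_z^\theta$ at $v_1,\dots,v_r$ is onto.
\end{lemma}

\begin{proof}
Otherwise there are polynomials $l_1,\dots,l_r$ of degree at most $n=m+2$, without constant terms and not all zero, and a constant $l_0$, such that
\[
\sum_i\big(l_i(\partial)G^\circ\big)(v_i+c)-l_0=0\qquad\text{for all }c\in\mathcal C.
\]
Put $s_j=e^{c_j}$. Multiplied by $\prod_i(1+\sum_je^{v_{ij}}s_j)^n$, the left side is a polynomial in $s$ of degree at most $Kn$. It vanishes on a product grid with $Kn+1$ points on each axis, hence identically.

For small $s$ we have $\ln(1+\sum_js_j)=\sum_{k\ne0}\beta_ks^k$ with every $\beta_k\ne0$, and $l_i(\partial)$ multiplies $s^k$ by $l_i(k)$. Comparing coefficients gives $\sum_il_i(k)e^{k\T v_i}=0$ for all $k\in\mathbb N^J$. Exponentials with distinct real exponents are linearly independent over the polynomials. So every $l_i$ is zero, a contradiction.
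\end{proof}

For the converse we must turn solutions into structures. Locally, (\ref{eq:sym}) is equivalent to the existence of scalar potentials $\varphi_z$ with
\begin{equation}\label{eq:pot}
Q_z\T b=\nabla\varphi_z,\qquad z=1,\dots,K,
\end{equation}
because the curl of $Q_z\T b$ is $E_z(Db)$.

\begin{lemma}\label{lem:rival}
Let $\Lambda$ be smooth, and let $b$ and $\varphi_1,\dots,\varphi_K$ be smooth with compact support in $U$. For all small $\eta>0$ there is a smooth link $\tilde\Lambda$ such that $\tilde\Lambda_z(\alpha(u)+\eta b(u))=q_z(u)$ at every $u$ where (\ref{eq:pot}) holds, and $\tilde\Lambda_z=\Lambda_z$ on $\A\setminus\alpha(U)$. Moreover, $\tilde G_z-G_z$ is supported in a fixed compact set and tends to zero with all its derivatives as $\eta\to0$.
\end{lemma}

\begin{proof}
Let $v(u,y)$ be the point with coordinates $(u,y)$, and put $n_z(u)=D_yv(u,0)\T H_z(\alpha(u))b(u)$. Define $\Psi_z=\chi(y)\{\varphi_z(u)+y\T n_z(u)\}$, extended by zero, where $\chi$ is a smooth cutoff equal to one near $0$. The vector field $\psi_z=H_z^{-1}\nabla\Psi_z$ is smooth and compactly supported. It equals $b(u)$ at $\alpha(u)$ wherever (\ref{eq:pot}) holds, and it vanishes on $\A\setminus\alpha(U)$.

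For small $\eta$, the map $\phi_z=\mathrm{id}+\eta\psi_z$ is a diffeomorphism of $\R^J$. Define $\tilde G_z$ by
\[
\tilde G_z\circ\phi_z=G_z+\eta(\Lambda_z\T\psi_z-\Psi_z).
\]
The right side has gradient $D\phi_z\T\Lambda_z$, so $\nabla\tilde G_z\circ\phi_z=\Lambda_z$. The last assertion of the lemma follows from the formula for $\tilde G_z$, and it gives Assumption~\ref{as:link} for small $\eta$.
\end{proof}

We can now prove the order condition.

\begin{theorem}\label{th:order}
Fix any index $a$ that satisfies Assumption~\ref{as:range}.
\begin{enumerate}
\item[(i)] If $K(d-1)>J$, then for almost every smooth link the structure is identified on every patch, including $\A$ itself.
\item[(ii)] If $K(d-1)<J$, then for every smooth link the structure is identified on no patch.
\item[(iii)] If $K(d-1)=J$ and $\A$ is analytic, then for almost every analytic link, every patch contains a patch on which the structure is not identified.
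\end{enumerate}
In particular, for analytic $\A$, almost every analytic link gives identification on every patch if and only if $K(d-1)>J$.
\end{theorem}

\begin{proof}
Fix countably many charts that cover $\A$, analytic in case (iii), and a countable dense subset of each. Call the resulting countable set of points $\mathcal D$.

(i) The preimage of a null set under an onto affine map is null. Apply Lemma~\ref{lem:mix} with $r=1$ to each $z$. For almost every $\theta$, all points of $\mathcal D$ are then good for $\Lambda^\theta$. Lemmas~\ref{lem:C1} and~\ref{lem:reduce}, with any patch in place of $\A$, give the result.

(ii) We use a counting device of Gromov (1986, Section 2.3.8). Take a chart inside the patch and write (\ref{eq:pot}) as $\mathcal P(b,\varphi)=0$. Here $\mathcal P$ is a first-order linear operator from $J+K$ functions to $Kd<J+K$ functions. Let $\mathcal P^*$ be its formal adjoint. We seek an operator $\mathcal L=\sum_{|\gamma|\le n}r_\gamma(u)\T\partial^\gamma$, with $r_\gamma(u)\in\R^{J+K}$, such that $\mathcal L\mathcal P^*=0$.

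At each $u$ this is a system of $Kd\binom{n+1+d}{d}$ homogeneous linear equations in the $(J+K)\binom{n+d}{d}$ entries of the $r_\gamma(u)$. No derivatives of $r_\gamma$ appear. For large $n$ the unknowns outnumber the equations. After shrinking $U$ to a set on which the system has constant rank, there is therefore a smooth solution $\mathcal L\ne0$.

Taking adjoints, $\mathcal P\mathcal L^*=0$. Choose a smooth compactly supported $f$ with $(b,\varphi)=\mathcal L^*f\ne0$. This pair solves (\ref{eq:pot}) on $U$. Also $b\ne0$, since otherwise $\nabla\varphi_z=0$ and so $\varphi=0$. Let $\tilde a=a+\eta\,b\circ\alpha^{-1}\circ a$ where $a\in\alpha(U)$, and $\tilde a=a$ elsewhere. By Lemma~\ref{lem:rival}, $(\tilde a,\tilde\Lambda)$ generates $\Pi$. The map from $a$ to $\tilde a$ fixes infinitely many points of the patch and moves others, so it is not of the form $\lambda a+c$.

(iii) Let $C(u)$ be the $J\times J$ matrix with rows $\partial_iq_z\T$, for $i=2,\dots,d$ and $z=1,\dots,K$. At a given $u$, $\det C$ is a polynomial in the symmetric matrices $H_1,\dots,H_K$. To see that it is nonzero, split $\R^J$ into $K$ orthogonal blocks of dimension $d-1$, the first spanned by $\partial_2\alpha,\dots,\partial_d\alpha$, and let $H_z$ be a symmetric orthogonal matrix that exchanges blocks $1$ and $z$. By Lemma~\ref{lem:mix}, for almost every $\theta$ the matrix $C$ is invertible at all points of $\mathcal D$.

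Take such a point $u_0$ in the given patch. Near it, (\ref{eq:pot}) is equivalent to
\[
b=C^{-1}(\partial_i\varphi_{z'})_{i\ge2,\,z'},\qquad
\partial_1\varphi_z=\partial_1q_z\T\,C^{-1}(\partial_i\varphi_{z'})_{i\ge2,\,z'} .
\]
By the Cauchy--Kovalevskaya theorem, the second system has a local analytic solution for arbitrary analytic values of $\varphi$ on the hyperplane $\{u_1=u_{0,1}\}$. As $d\ge2$, the germs of solutions form an infinite-dimensional space. Those with $b=\lambda\alpha+c$ form a finite-dimensional subspace. Take a solution outside this subspace, multiply it by a cutoff equal to one on a small ball around $u_0$, and apply Lemma~\ref{lem:rival}. The structure is not identified on the image of that ball.
\end{proof}

We turn to estimation. The idea is that the inverse links are gradient maps which send the probabilities of all groups to the same point $a(x)$. Let $\X\subset\R^d$ be bounded, open and convex, write $\Pi_z=\Pi(\cdot,z)$, and let $\|\cdot\|$ be the norm of $L^2(\X)$. Suppose that a known compact convex set $\mathcal Q$ lies in the range of every $\Lambda_z$ and contains the values of $\Pi$ in its interior. Let $\mathcal T$ be the set of gradient maps $\Theta:\mathcal Q\to\R^J$ with
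\[
|\Theta(q)-\Theta(q')|\le\kappa|q-q'|,\qquad (q-q')\T\{\Theta(q)-\Theta(q')\}\ge\kappa^{-1}|q-q'|^2,
\]
where $\kappa$ is large enough that $\mathcal T$ contains every $\Lambda_z^{-1}$. Given estimates $\hat\Pi_z$ with values in $\mathcal Q$, define
\begin{equation}\label{eq:est}
\hat\Theta\in\arg\min_{\Theta\in\mathcal T^K}\sum_{z=2}^K\big\|\Theta_z\circ\hat\Pi_z-\Theta_1\circ\hat\Pi_1\big\|^2,\qquad \hat a=\hat\Theta_1\circ\hat\Pi_1 .
\end{equation}
This is a convex program. The criterion is unchanged by a common translation, and a minimizer exists by the Arzel\`a--Ascoli theorem.

\begin{theorem}\label{th:rank}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] If the rank condition holds on a dense subset of $\A$, the structure is identified.
\item[(ii)] In the setting of (\ref{eq:est}), suppose that $a$ and the $\Pi_z$ extend to $C^3$ functions near the closure of $\X$. Suppose that on this closure $A=Da$ has rank $d$ and the rank condition holds with $Q_z=D\Pi_z$. Then there are constants $C,\delta_0>0$, not depending on $\hat\Pi$, such that whenever $\delta=\max_z\|\hat\Pi_z-\Pi_z\|\le\delta_0$,
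\[
\|\hat a-\lambda a-c\|\le C\delta\qquad\text{for some }\lambda\ge1/(2\kappa^2)\text{ and }c\in\R^J .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is immediate from Lemma~\ref{lem:reduce}. For (ii), let $\|\cdot\|_{-k}$ be the norm of the dual of the Sobolev space $H_0^k(\X)$, so that $\|\cdot\|_0=\|\cdot\|$. We use the inequality of Ne\v{c}as (1966); see also Amrouche and Girault (1994). On a bounded connected Lipschitz domain, for $k=0,1$,
\begin{equation}\label{eq:necas}
\min_{c\in\R}\|f-c\|_{-k}\le C\|\nabla f\|_{-k-1}.
\end{equation}
Below, $C$ may change from line to line.

At the true inverse links, the criterion in (\ref{eq:est}) is at most $4K\kappa^2\delta^2$. So the Lipschitz functions $b_z=\hat\Theta_z\circ\Pi_z$ satisfy $\|b_z-b_1\|\le C\delta$ and $\|\hat a-b_1\|\le\kappa\delta$. Since $\hat\Theta_z$ is a gradient, so is $Q_z\T b_z$. Hence $E_z(Db_1)$ is the curl of $Q_z\T(b_1-b_z)$, and $\|E(Db_1)\|_{-1}\le C\delta$.

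By the rank condition, $\ker E=\R A$ and the pointwise Moore--Penrose inverse $E^+$ is $C^2$. Thus
\[
Db_1=\ell A+e,\qquad e=E^+E(Db_1),\qquad\|e\|_{-1}\le C\delta,
\]
for a scalar function $\ell$. Equality of mixed partials gives $\partial_i\ell\,\partial_ka-\partial_k\ell\,\partial_ia=\partial_ke_i-\partial_ie_k$, where $e_i$ is column $i$ of $e$. Multiplying by a $C^2$ left inverse of $A$ yields $\|\nabla\ell\|_{-2}\le C\delta$. By (\ref{eq:necas}) with $k=1$, $\|\ell-\lambda\|_{-1}\le C\delta$ for a constant $\lambda$, so $\|D(b_1-\lambda a)\|_{-1}\le C\delta$. By (\ref{eq:necas}) with $k=0$, $\|b_1-\lambda a-c\|\le C\delta$ for some $c$.

To bound $\lambda$, let $\bar\Pi_1$ be the mean of $\Pi_1$. For any $\Theta\in\mathcal T$, the ratio $\langle\Theta\circ\Pi_1,\Pi_1-\bar\Pi_1\rangle/\|\Pi_1-\bar\Pi_1\|^2$ lies in $[\kappa^{-1},\kappa]$. Applying this to $\hat\Theta_1$ and $\Lambda_1^{-1}$ gives $\lambda\ge\kappa^{-2}-C\delta$ for small $\delta$.
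\end{proof}

The infeasible estimator $\Lambda_1^{-1}\circ\hat\Pi_1$, which knows the link, has an error of order $\|\hat\Pi_1-\Pi_1\|$. Theorem~\ref{th:rank} matches this rate. In particular, if each $\Pi_z$ is estimated from $n$ observations at the usual rate $n^{-s/(2s+d)}$ for $s$ derivatives (Stone, 1982), then so is $a$, up to location and scale. The exponent does not depend on the number of alternatives.

\section{Applications}\label{sec:app}

\subsection{ARUM}

The positive results apply directly to regular ARUMs. For the negative results, we must check that the rivals are themselves ARUMs.

\begin{corollary}\label{cor:arum}
Theorems~\ref{th:order} and~\ref{th:rank} hold when both the true and the rival structures are required to be regular ARUMs.
\end{corollary}

\begin{proof}
Let $g=\tilde G_z-G_z$ in Lemma~\ref{lem:rival}, let $\iota$ be the vector of ones, and write $\partial_\iota=\sum_j\partial_j$. Add to the density of $F_z$ the function
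\[
\varepsilon\mapsto(-1)^{J-1}(\partial_1\cdots\partial_J\,\partial_\iota g)(-\varepsilon).
\]
It integrates to zero, has fixed compact support, and tends uniformly to zero with $\eta$. So the sum is a positive continuous density for small $\eta$.

Alternative $j$ is chosen at $v$ when $-\varepsilon=v-s\iota+t$, where $s\ge0$, $t\in\R^J_+$ and $t_j=0$. This change of variables has unit Jacobian. Integrating over each $t_k$, $k\neq j$, removes $\partial_k$ and changes the sign, and integrating over $s$ removes $\partial_\iota$. The probability of $j$ therefore changes by $\partial_jg(v)$, and the new density generates $\tilde\Lambda_z$.
\end{proof}

When $d=J$, the error distribution is also identified on $-\A$, since $F_z(-v)=1-\iota\T\Lambda_z(v)$. The range of a regular ARUM link is the open simplex (Norets and Takahashi, 2013), so the set $\mathcal Q$ in (\ref{eq:est}) only requires a lower bound on the probabilities.

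Definition~\ref{def:ae} perturbs the groups separately. The same conclusion holds if all groups share one error distribution, up to location and scale.

\begin{corollary}\label{cor:shift}
Let $K(d-1)>J$ and $\Lambda_z(v)=\Lambda_0(s_zv+\mu_z)$, where the pairs $(s_z,\mu_z)\in(0,\infty)\times\R^J$ are distinct and need not be known. For every smooth $\Lambda_0$ and almost every mixture $\Lambda_0^\theta$ of the form (\ref{eq:mix}), the structure built from $\Lambda_0^\theta$ is identified on every patch.
\end{corollary}

\begin{proof}
The $K$ points $s_zv+\mu_z$ are distinct for all but finitely many $v$, which we delete from $\mathcal D$. The jet of $G_z=s_z^{-1}G_0(s_z\cdot{}+\mu_z)$ at $v$ is an invertible linear function of the jet of $G_0$ at $s_zv+\mu_z$. Now repeat the proof of Theorem~\ref{th:order}(i), using Lemma~\ref{lem:mix} with $r=K$.
\end{proof}

Consider the ARUM $\Lambda_0(g(w)+h(x))$ of FK, with $g$ unknown. Let $w$ play the role of our covariate, and let $K$ values of $x$ with distinct $h(x)$ and a common range of $w$ play the role of the control. By Corollary~\ref{cor:shift}, $g$ is generically identified. If its range is open and connected, two such values suffice for $J\ge3$ and three for $J=2$. The theorems of FK then deliver $h$ and $\Lambda_0$ under their support conditions.

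We close with two primitive conditions for Assumption~\ref{as:rank}. The first, valid for any $d\ge2$, is that $H_1,\dots,H_K$ span the symmetric matrices. In that case $E(B)=0$ implies $(A_i\T y)(B_k\T y)=(A_k\T y)(B_i\T y)$ for all $y\in\R^J$ and all columns $i\ne k$. Unique factorization of polynomials gives $B\in\R A$. The same argument shows that, as $H$ varies, the functionals $A_i\T HB_k-A_k\T HB_i$ of $(B_i,B_k)$ span a space of dimension $2J-1$. So the rank condition holds at a given point for almost all $(H_1,\dots,H_K)$ once $K\ge2J-1$.

The second concerns data generated by a logit model with three sets of intercepts, $\Lambda_z=\nabla G^\circ(\cdot+\mu_z)$, and $d=J\ge2$. Put $\omega_j=(e^{-\mu_{1j}},e^{-\mu_{2j}},e^{-\mu_{3j}})$, and suppose that $(1,1,1)$, $\omega_j$ and $\omega_k$ are linearly independent for all $j\ne k$. With $A=I$, the equation $E_z(B)=0$ says that $BH_z^{-1}$ is symmetric. Here $H_z^{-1}$ is proportional to $\iota\iota\T+\operatorname{diag}(e^{-v_j-\mu_{zj}})$, so
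\[
\{(B\iota)_j-(B\iota)_k\}(1,1,1)+B_{jk}e^{-v_k}\omega_k-B_{kj}e^{-v_j}\omega_j=0 .
\]
Hence $B$ is a multiple of $I$, and the rank condition holds everywhere. Such a logit model is thus identified among all structures, with no genericity qualification.

\subsection{Perturbed discrete choice}

The positive results use only Assumption~\ref{as:link}, so they cover perturbed utility. Since $\nabla\Omega_z(\Pi(x,z))=-a(x)$, the perturbation is identified on the observed probabilities, up to the common scale and an affine term. When $d=J$ this recovers $\Omega_z$ on an open set. The good-specific regressors of Allen and Rehbeck (2019) are replaced by groups that differ in $\Omega_z$.

\subsection{Competing risks}

Durations supply the scale that choices leave open.

\begin{corollary}
In the competing risk model, suppose that the structure generating the cause probabilities is identified, for instance by Theorem~\ref{th:order}(i) or~\ref{th:rank}(i). Suppose also that $E[\ln Y|X=x,Z=1]-E[\ln Y|X=x,Z=2]$ is not constant in $x$. Then each $\tau_j$ is identified up to an additive constant.
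\end{corollary}

\begin{proof}
Up to a constant that depends on $z$, $E[\ln Y|X=x,Z=z]=\tau_0(x)-G_z(a(x))$. A rival has $\tilde a=\lambda a+c$. The function $\tilde G_z(\lambda v+c)-\lambda G_z(v)$ has zero derivative along $\A$, so it is constant there. Hence $\tilde\tau_0-\tau_0-(\lambda-1)G_z\circ a$ is constant for each $z$. Subtracting the cases $z=1,2$ shows that $(\lambda-1)(G_1-G_2)\circ a$ is constant, so $\lambda=1$. Thus $\tilde\tau_0-\tau_0$ is constant, and so is each $\tilde\tau_j-\tau_j$.
\end{proof}

Heckman and Honor\'e (1989) use limits in the index and in time. Lee and Lewbel (2013) need no control, but impose a rank condition on the joint distribution of duration and cause. The corollary complements these results. It uses only cause probabilities and mean log durations, on a set of covariates that may be small and two-dimensional.

\section{Conclusion}\label{sec:concl}

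Utility maximization by several groups that share the same systematic utilities can replace special regressors altogether, and the inequality $K(d-1)>J$ states how many groups are needed. Three questions remain open. We have not classified the exceptional links. Our negative result for $K(d-1)=J$ is local and assumes analyticity. Finally, the best rate of estimation is unknown when the order condition holds but the rank condition fails.

\end{document}
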